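\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SAT}{$3$-\textsc{SAT}}
\newcommand{\TwoStageProb}{\textsc{$2$-stage ILP}}

\begin{document}
\title{A Short Proof of the Double Exponential Lower Bound for 2-Stage Stochastic ILPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Lower Bound for 2-Stage Stochastic ILPs}
\institute{}
\maketitle

\begin{abstract}
In a $2$-stage stochastic integer linear program (ILP), $r$ global variables
are shared by otherwise independent blocks, each with $s$ local variables and
$t$ equations. Jansen, Klein and Lassota proved that, under the Exponential
Time Hypothesis (ETH), such programs cannot be solved in time
$2^{2^{\delta(s+t)}}|I|^{O(1)}$ for some $\delta>0$. This holds even if $r=1$
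and the matrix entries, right-hand sides, costs and lower bounds are bounded by
a constant.

We give a short proof of this theorem. With one prime per literal, a \SAT{}
formula turns into three kinds of inequalities on the remainders of a single
integer. Each block of the ILP is then just one division with remainder. The
proof uses only the Chinese Remainder Theorem and Chebyshev's bound on the size
of primes.

As a supplement, we carry out the division with a Hadamard matrix. This raises
the lower bound to $2^{(s+t)^{\delta(s+t)}}|I|^{O(1)}$, which for $r=1$ and
constant entries matches the known algorithms up to the value of $\delta$.

\keywords{$2$-Stage Stochastic ILPs, Simultaneous Congruences, Lower Bound,
Exponential Time Hypothesis}
\end{abstract}

\section{Introduction}
Integer linear programming is NP-hard, but it becomes fixed-parameter tractable
for several kinds of block structure. We consider \emph{$2$-stage stochastic}
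ILPs, which have the form
\[
\min\{c^\top x \mid \mathcal{A}x=b,\ \ell\le x\le u,\ x\in\Z^{r+ns}\},
\qquad
\mathcal{A}=\begin{pmatrix}
A_1&B_1&&\\
\vdots&&\ddots&\\
A_n&&&B_n
\end{pmatrix},
\]
with $A_i\in\Z^{t\times r}$ and $B_i\in\Z^{t\times s}$. The first $r$ variables
are \emph{global}, and the others are \emph{local} to their block. We write
$\Delta$ for the maximum absolute value of an entry of $\mathcal{A}$ and $|I|$
for the encoding length of the instance. The \TwoStageProb{} problem is to
decide whether such a program is feasible.

The best known algorithms are double exponential in the block dimensions.
Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel~\cite{CEPVW} achieve
the parameter dependence $2^{((r+s)\Delta)^{O(r(r+s))}}$, and
Ligthart~\cite[Theorem~2]{Lig} achieves
$2^{O((\sqrt{t}\Delta)^t r+r^2\log r)}$. Jansen, Klein and Lassota~\cite{JKL}
showed that two levels of exponentiation are necessary. Their proof strengthens
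the Manders--Adleman reduction~\cite{MA} from \SAT{} to \textsc{Quadratic
Congruences}, passes through a problem called \textsc{Non-Unique Remainder},
models that problem as an ILP, and finally encodes the coefficients in binary.

The shortest route to this bound known to us starts from a later reduction of
Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk and
Polak~\cite[Appendix~B]{CKLPP}, and it is the work closest to ours. There, one
global variable stores a truth assignment through its divisibility by primes.
The block of a clause contains three gadgets that recover the truth values of
its variables. This gives blocks of dimension $16$ with polynomially bounded
entries, to which one can apply the binary encoding of~\cite{JKL}.

We also store the assignment modulo primes, but we never recover a truth value.
Once every \emph{literal} has its own prime, a clause says only that the global
variable is not divisible by a certain number. Consistency of the literals is a
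condition of the same kind. Every block is therefore the single equation
$z=qy+w$ with bounds on $w$, and only the number $q$ has to be written in
binary.

Throughout, a clause is a set of one to three literals and no clause is
repeated. A formula with $N$ variables thus has $O(N^3)$ clauses. Logarithms
are to base~$2$. We use the following hypothesis and two textbook facts.

\begin{conjecture}[ETH~\cite{IP}]
There is an $\varepsilon>0$ such that no algorithm decides \SAT{} on $N$
variables in time $O(2^{\varepsilon N})$.
\end{conjecture}

\begin{proposition}[Chinese Remainder Theorem, CRT~\cite{HW}]
Let $p_1,\dots,p_k$ be distinct primes with product $\zeta$. Then
$z\mapsto(z\bmod p_1,\dots,z\bmod p_k)$ is a bijection from
$\{0,\dots,\zeta-1\}$ to $\prod_{i}\{0,\dots,p_i-1\}$.
\end{proposition}

\begin{proposition}[Chebyshev~\cite{HW}]\label{p:cheb}
The $k$th prime is $O(k\log k)$.
\end{proposition}

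\paragraph*{Summary of Results}
\begin{itemize}
\item We reprove the main theorem of~\cite{JKL} at full strength. Under the
ETH, \TwoStageProb{} has no algorithm with running time
$2^{2^{(s+t)/8}}|I|^{O(1)}$, even if $r=1$, $\Delta\le2$, $b=0$, $c=0$ and
$\|\ell\|_\infty\le2$. The whole proof consists of Lemmas~\ref{l:sat}
and~\ref{l:ilp} and the estimate in Theorem~\ref{t:main}. It needs neither
quadratic congruences, nor gadgets for truth values, nor the Sparsification
Lemma.
\item A different block for the same division improves the bound to
$2^{(s+t)^{\delta(s+t)}}|I|^{O(1)}$, already for $\Delta=1$
(Theorem~\ref{t:sharp}). To our knowledge this bound is new. It is not needed
for the first result.
\end{itemize}

\paragraph*{Further Related Work}
Representing a truth assignment by remainders $0$ and $1$ modulo primes is an
idea of Stockmeyer and Meyer~\cite{SM}. Fernau and Krebs~\cite{FK} use such
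encodings to obtain ETH lower bounds for unary automata. Systems of congruences
whose remainders may range over intervals were introduced by Deppert, Jansen
and Klein~\cite{DJK} as \textsc{Fuzzy Simultaneous Congruences}. They prove
this problem NP-hard and observe that it is a $2$-stage ILP with two variables
per constraint. Replacing a large coefficient by a chain of doubling equations
is also a known device~\cite{JKL,Kle,KPW}. What we add for the main theorem is
the system (\ref{e:lit})--(\ref{e:cla}) below. Its moduli are polynomially
bounded and its intervals all start at $0$, $1$ or $2$, so these known pieces
fit together with no further construction.

The lower bound of~\cite{JKL} has been extended to multi-stage ILPs by
Hunkenschr\"oder et al.~\cite{HKKLL}. It also applies to the more general
$4$-block ILPs, which were recently shown to be fixed-parameter
tractable~\cite{JOW,KLL}.

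\paragraph*{Structure of this Paper}
Section~\ref{s:sat} expresses \SAT{} by bounds on remainders, and
Section~\ref{s:ilp} writes these bounds as a $2$-stage stochastic ILP.
Section~\ref{s:eth} concludes the main theorem and then gives the sharper
bound.

\section{Hardness for \textsc{Fuzzy Simultaneous Congruences}}\label{s:sat}
A \emph{remainder constraint} on an integer $z$ is a condition
\[
\alpha\le z\bmod q\le\beta,
\]
where $0\le\alpha\le\beta<q$ are integers. A \emph{remainder system} consists
of such constraints and a positive integer $\zeta$. It is \emph{solvable} if
some $z\in\{0,\dots,\zeta-1\}$ satisfies all of its constraints.

\begin{lemma}\label{l:sat}
From a \SAT{} formula with $N$ variables one can compute in time $N^{O(1)}$ a
remainder system that is solvable if and only if the formula is satisfiable.
Each of its constraints has $\alpha\le2$ and $q=O(N^3\log^3N)$.
\end{lemma}
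\begin{proof}
\textit{Transformation:}
Give each of the $2N$ literals $\lambda$ its own prime $p_\lambda$, using the
first $2N$ primes, and let $\zeta$ be their product. For a set $S$ of literals
put $p_S=\prod_{\lambda\in S}p_\lambda$. The constraints are
\begin{align}
z\bmod p_\lambda&\le1&&\text{for every literal }\lambda,\label{e:lit}\\
z\bmod p_{\{x,\bar x\}}&\ge2&&\text{for every variable }x,\label{e:var}\\
z\bmod p_C&\ge1&&\text{for every clause }C.\label{e:cla}
\end{align}
The bounds not shown are the trivial ones, $\alpha=0$ and $\beta=q-1$.

\smallskip\noindent\textit{Correctness:}
Put $\eta(\lambda)=z\bmod p_\lambda$. By the CRT, the numbers
$z\in\{0,\dots,\zeta-1\}$ satisfying~(\ref{e:lit}) correspond bijectively to
the maps $\eta$ from the literals to $\{0,1\}$. For $e\in\{0,1\}$ and a
nonempty set $S$ of literals, $p_S$ divides $z-e$ exactly when each of its
prime factors does. That is,
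\[
z\bmod p_S=e\iff\eta(\lambda)=e\text{ for all }\lambda\in S.
\]
So (\ref{e:var}) says that $\eta(x)$ and $\eta(\bar x)$ are neither both $0$
nor both $1$, which means that $\eta$ is a truth assignment. Likewise,
(\ref{e:cla}) says that the literals of $C$ are not all $0$, which means that
$\eta$ satisfies $C$.

\smallskip\noindent\textit{Instance size and running time:}
By Proposition~\ref{p:cheb}, the primes are $O(N\log N)$ and can be found by
sieving. There are $O(N^3)$ constraints, each modulus is a product of at most
three primes, and $\zeta$ has $O(N\log N)$ bits.\qed
\end{proof}

\section{Reduction to $2$-Stage Stochastic ILPs}\label{s:ilp}
A remainder constraint holds exactly when $z=qy+w$ for integers $y$ and $w$
with $\alpha\le w\le\beta$. This is already a block with global variable $z$.
It remains to compute the product $qy$ with small coefficients.

\begin{lemma}\label{l:ilp}
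From a remainder system with all moduli below $2^t$ one can compute, in time
polynomial in $t$ and the size of the system, a $2$-stage stochastic ILP that
is feasible if and only if the system is solvable. It has $t$ rows per block,
$r=1$, $s=t+1$, $\Delta\le2$, $b=0$ and $c=0$, and $\|\ell\|_\infty$ is the
largest $\alpha$ in the system.
\end{lemma}
\begin{proof}
\textit{Transformation:}
The global variable is $z$, with $0\le z\le\zeta-1$, and the objective is zero.
For each constraint $\alpha\le z\bmod q\le\beta$, write
$q=\sum_{j=0}^{t-1}a_j2^j$ with $a_j\in\{0,1\}$. Add a block with its own local
variables $w,y_0,\dots,y_{t-1}$ and the $t$ equations
\[
z=w+\sum_{j=0}^{t-1}a_jy_j,\qquad\quad y_j=2y_{j-1}\quad(1\le j<t).
\]
The bounds are $\alpha\le w\le\beta$ and $0\le y_j\le2^t\zeta$. The claimed
parameters and running time can be read off from this description.

\smallskip\noindent\textit{Correctness:}
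$\Rightarrow$ In a feasible solution, every block has $y_j=2^jy_0$, so its
first equation reads $z=w+qy_0$. Since $0\le\alpha\le w\le\beta<q$, we have
$w=z\bmod q$, and the constraint holds.

$\Leftarrow$ If $z$ solves the system, set $w=z\bmod q$ and
$y_j=2^j\lfloor z/q\rfloor$ in every block. These values satisfy all equations
and bounds.\qed
\end{proof}

\section{Runtime Bounds under the ETH}\label{s:eth}
The two lemmas immediately give the main theorem.

\begin{theorem}[Jansen, Klein and Lassota~\cite{JKL}]\label{t:main}
Assume the ETH and let $\delta=1/8$. No algorithm solves \TwoStageProb{} in
time $2^{2^{\delta(s+t)}}|I|^{O(1)}$, even on instances with $r=1$,
$\Delta\le2$, $b=0$, $c=0$ and $\|\ell\|_\infty\le2$.
\end{theorem}
\begin{proof}
Given a formula with $N$ variables, apply Lemma~\ref{l:sat}. Then apply
Lemma~\ref{l:ilp}, taking for $t$ the number of bits of the largest modulus, so
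that $t\le3\log N+O(\log\log N)$. In time $N^{O(1)}$ we obtain an equivalent
ILP of the stated form. It has $|I|=N^{O(1)}$ and, for large $N$,
\[
s+t=2t+1\le7\log N.
\]
An algorithm as in the statement would thus decide \SAT{} in time
$2^{N^{7/8}}N^{O(1)}=2^{o(N)}$, contradicting the ETH.\qed
\end{proof}

This completes the proof of the theorem of~\cite{JKL}. The rest of the section
is a supplement that sharpens it.

For $r=1$ and constant $\Delta$, the algorithms of~\cite{CEPVW,Lig} have
parameter dependence $2^{s^{O(s)}}$ and $2^{t^{O(t)}}$, respectively. This
leaves a logarithmic gap to Theorem~\ref{t:main} in the second
exponent.\footnote{The arXiv version of~\cite{JKL} quotes the bound
of~\cite{CEPVW} with base $2\Delta$ instead of $(r+s)\Delta$. We use the form
in the published version of~\cite{CEPVW}. By Theorem~\ref{t:sharp}, the form
with base $2\Delta$ would contradict the ETH.}
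We close the gap by writing $q$ in base $k$ instead of base $2$. The point is
that a Hadamard matrix multiplies $k$ variables by $k$ simultaneously, using
only coefficients $\pm1$ and $k$ auxiliary variables.

\begin{theorem}\label{t:sharp}
Assume the ETH and let $\delta=1/100$. No algorithm solves \TwoStageProb{} in
time $2^{(s+t)^{\delta(s+t)}}|I|^{O(1)}$, even on instances with $r=1$,
$\Delta=1$, $b=0$, $c=0$ and $\|\ell\|_\infty\le2$.
\end{theorem}
\begin{proof}
\textit{Transformation:}
Apply Lemma~\ref{l:sat}. For large $N$, all moduli are at most $N^4$. Let $k$
be the least power of two with $k^k>N^4$. Sylvester's recursion~\cite{Syl}
\[
H_1=(1),\qquad H_{2m}=\begin{pmatrix}H_m&H_m\\H_m&-H_m\end{pmatrix}
\]
gives a matrix $H\in\{-1,1\}^{k\times k}$ such that $H^\top H$ is $k$ times the
identity. Let $g=(1,k,\dots,k^{k-1})^\top$. Negating a row of $H$ does not
change $H^\top H$, so we may assume $Hg\ge0$. Vectors are indexed from $0$.

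The global variable and the objective are as in Lemma~\ref{l:ilp}. For each
constraint $\alpha\le z\bmod q\le\beta$, write $q=\sum_{j=0}^{k-1}a_jk^j$ with
$0\le a_j<k$. Add a block with local variables $w,f_1,\dots,f_{k-1}\in\Z$ and
$y,v\in\Z^k$, and the equations
\begin{align}
v&=Hy,& y_j&=(H^\top v)_{j-1}\quad(1\le j<k),\label{e:had}\\
z&=w+\sum_{h=1}^{k-1}f_h,& f_h&=\sum_{j:\,a_j\ge h}y_j\quad(1\le h<k).\label{e:dig}
\end{align}
The bounds are $\alpha\le w\le\beta$, and $0$ and $k^k\zeta$ for all other
local variables.

\smallskip\noindent\textit{Correctness:}
$\Rightarrow$ From $v=Hy$ we get $H^\top v=ky$, so (\ref{e:had}) gives
$y_j=ky_{j-1}$ and hence $y=y_0g$. The variable $y_j$ occurs in exactly $a_j$
of the sums $f_h$. Thus (\ref{e:dig}) gives $z=w+\sum_ja_jy_j=w+qy_0$, and
$w=z\bmod q$ as before.

$\Leftarrow$ If $z$ solves the system, set $w=z\bmod q$,
$y=\lfloor z/q\rfloor g$ and $v=Hy$, and define the $f_h$ by their equations.
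Then (\ref{e:had}) and (\ref{e:dig}) hold. All $y_j$, $v_j$ and $f_h$ are
nonnegative because $g\ge0$ and $Hg\ge0$, and they are at most
$\sum_jy_j\le k^k\zeta$.

\smallskip\noindent\textit{Instance size and running time:}
We have $\Delta=1$, $b=0$, $\|\ell\|_\infty\le2$, $s=3k$ and $t=3k-1$. Since
$k=O(\log N)$, the ILP is built in time $N^{O(1)}$. The minimality of $k$ gives
$(k/2)^{k/2}\le N^4$. For large $N$ we have $k\ge24$, hence $6k\le(k/2)^2$ and
\[
(s+t)^{s+t}\le(6k)^{6k}\le(k/2)^{12k}\le N^{96}.
\]
An algorithm as in the statement would thus decide \SAT{} in time
$2^{N^{0.96}}N^{O(1)}=2^{o(N)}$, contradicting the ETH.\qed
\end{proof}

\end{document}
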